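\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HSPu}{\mathsf{HSP_U}}
\newcommand{\up}{{\uparrow}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\Sub}{Sub}

\title{Covers of lattice varieties via gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  J\'onsson proved that the variety of all lattices has no \emph{dual
  cover}, that is, no maximal proper subvariety. His argument does not
  apply to the variety $\M$ of modular lattices, which by a theorem of
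  Freese is not generated by its finite members. We prove that $\M$ has
  no dual cover either. By a gluing construction we associate with any
  two lattice inequalities a third one, which holds in $\M$ exactly when
  one of the two does. It follows that $\M$ is join-irreducible, and that
  a dual cover of $\M$ would solve the word problem for free modular
  lattices. We then answer two further questions on lattice varieties.
  Every join-irreducible variety of modular lattices is generated by one
  subdirectly irreducible lattice, while without modularity this fails,
  even for a locally finite variety. Finally, there are continuum many
  varieties of modular lattices with no independent equational basis.
\end{abstract}

\maketitle

\section{Introduction}

J\'onsson \cite{Jon67} showed that the varieties of lattices form a
distributive lattice $\Lambda$, and began the study of its covering
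relation. He proved in particular that the top of $\Lambda$ is
join-irreducible and has no \emph{dual cover}: above every proper variety
of lattices there is a larger one that is still proper.

Let us recall why. Any two lattices embed in a common partition lattice,
which is simple, so the variety of all lattices is not the join of two
proper subvarieties. Moreover, this variety is generated by its finite
members. A proper subvariety $\V$ therefore omits some finite lattice,
and adding this lattice to $\V$ gives a larger proper subvariety.

The variety $\M$ of modular lattices has exactly one cover in $\Lambda$,
for which J\'onsson \cite{Jon77} found a finite basis. Whether $\M$ has a
dual cover is an old question which, to our knowledge, has remained open;
we refer to \cite{McK73,Jon82} and to the monograph \cite{JR92} for the
circle of problems to which it belongs. Neither step of the above
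argument carries over. Partition lattices are in general not modular.
Freese \cite{Fre79} proved that $\M$ is not generated by its finite
members, and Herrmann \cite{Her84} that it is not generated by its
members of finite length. Thus a proper subvariety of $\M$ may already
contain all the lattices that one would think of adding to it.

The main result of this paper, Theorem~\ref{thm:main}, states that
\emph{$\M$ has no dual cover}. The proof starts from two inequalities
$\alpha$ and $\beta$, each failing in some modular lattice. We enlarge
the first lattice so that the failure of $\alpha$ is carried, by a fixed
polynomial, to a two-element interval at the top. Dually, we carry the
failure of $\beta$ to the bottom of the second lattice, and we glue the
two lattices along these intervals. This leads to an explicit inequality
$\alpha * \beta$ with the following properties:
\begin{enumerate}
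\item[P1.] $\alpha * \beta$ is a consequence of $\alpha$, and also of
  $\beta$;
\item[P2.] if both $\alpha$ and $\beta$ fail in $\M$, then so does
  $\alpha * \beta$.
\end{enumerate}
Suppose that $\alpha$ defines a dual cover of $\M$. Then an inequality
$\beta$ fails in $\M$ precisely when $\alpha$ can be derived from
$\alpha * \beta$ and the modular law. So the inequalities that fail in
$\M$ can be enumerated, contrary to Freese's theorem \cite{Fre80} that
the word problem for free modular lattices is unsolvable.

\medskip

Properties P1 and P2 also show that $\M$ is join-irreducible, which leads
to a second question. McKenzie \cite{McK72} compared several
irreducibility conditions on a lattice variety; see also
\cite[Chapter~2]{JR92}. The two weakest are being generated by one
subdirectly irreducible lattice and being join-irreducible. The former
implies the latter, and one may ask for the converse. We prove that the
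converse holds for modular varieties (Theorem~\ref{thm:modularsi}) and
fails in general (Theorem~\ref{thm:nosi}). The counterexample is
assembled from copies of the lattice that our gluing construction
produces from the pentagon.

A third question concerns equational bases. Baker \cite{Bak69} and
McKenzie \cite{McK70} showed that there are continuum many lattice
varieties, so most of them have no finite basis. One may still hope that
each has an \emph{independent} basis, one from which no identity can be
removed. The corresponding statement is known to fail for other
structures, for instance for lattice-ordered groups \cite{Med82}, but we
know of no earlier counterexample among lattices.
Theorem~\ref{thm:indep} provides continuum many, all modular. The reason
is again a missing cover.

In Section~\ref{sec:background} we fix the notation and state the known
results that we use. Section~\ref{sec:link} contains the gluing
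construction and the proof of P1 and P2, and Section~\ref{sec:covers} the
proof of the main result. Join-irreducible varieties are studied in
Section~\ref{sec:si}, independent bases in Section~\ref{sec:bases}. The
last section compares our methods with earlier ones and lists some
questions that we leave open.

\section{Some background on lattices and their varieties}
\label{sec:background}

For standard lattice theory we refer to \cite{Gra11}, and for varieties to
\cite{JR92}. We write $\var(\K)$ for the variety generated by a class
$\K$, and $\up x$ for the filter generated by $x$. The lattice of length
two with $\kappa$ atoms is denoted by $M_{\kappa}$; it is simple if
$\kappa \geq 3$. The \emph{diamond} is $M_{3}$.

An \emph{inequality} is an expression $s \leq t$, with $s$ and $t$ lattice
terms. Every identity $s = t$ is equivalent to the inequality
$s \vee t \leq s \wedge t$, and every inequality $s \leq t$ to the
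identity $s = s \wedge t$. An inequality \emph{fails} in a variety if it
fails in some member of it. A variety is \emph{join-irreducible} if it is
non-trivial and is not the join of two proper subvarieties.

A non-trivial lattice is \emph{subdirectly irreducible} if it has a least
non-zero congruence, its \emph{monolith}. It is \emph{finitely
subdirectly irreducible} if any two non-zero congruences have a non-zero
intersection. Every variety is generated by its subdirectly irreducible
members. We use the following two theorems of J\'onsson, for which see
also \cite[Chapters~1 and~5]{JR92}.

\begin{theorem}[J\'onsson \cite{Jon67}]
  \label{thm:jonsson}
  Every finitely subdirectly irreducible lattice in $\var(\K)$ belongs to
  $\HSPu(\K)$, that is, it is a homomorphic image of a sublattice of an
  ultraproduct of members of $\K$. In particular, if such a lattice
  belongs to the join of two varieties, then it belongs to one of them.
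\end{theorem}

\begin{theorem}[J\'onsson \cite{Jon79}]
  \label{thm:finitebasis}
  If the class of finitely subdirectly irreducible members of a lattice
  variety is defined by a single first-order sentence, then the variety
  is finitely based.
\end{theorem}

The deepest result that we need is the following.

\begin{theorem}[Freese \cite{Fre80}]
  \label{thm:freese}
  The free modular lattice on five generators has an unsolvable word
  problem. Hence the set of inequalities that hold in $\M$ is not
  recursive.
\end{theorem}

A \emph{translation} of a lattice is a finite composition of maps of the
form $x \mapsto x \vee z$ and $x \mapsto x \wedge z$. Let $\con(a,b)$
denote the congruence generated by the pair $(a,b)$. Dilworth's
description of principal congruences, see \cite{Gra11}, has the following
consequence.

\begin{lemma}
  \label{lemma:dilworth}
  If $a \leq b$, $g < h$ and $(g,h) \in \con(a,b)$, then
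  $g \leq \tau(a) < \tau(b) \leq h$ for some translation $\tau$.
\end{lemma}

We say that a congruence is \emph{trivial on} a subset if it relates no
two distinct elements of that subset.

Finally, we recall the \emph{gluing} of Hall and Dilworth \cite{HD44}. Let
$A$ and $B$ be lattices such that $A \cap B$ is a non-empty filter of $A$
and an ideal of $B$, on which the two orders agree. Extend these orders to
$A \cup B$ by letting $x \leq y$, for $x \in A$ and $y \in B$, when
$x \leq z \leq y$ for some $z \in A \cap B$. The result is a lattice in
which $A$ is an ideal and $B$ is a filter. Each of its covering pairs
lies in $A$ or in $B$. If $A$ and $B$ are modular, then so is $A \cup B$.

\section{The inequalities $\alpha * \beta$}
\label{sec:link}

In this section we show that the disjunction of two inequalities can be
expressed, as far as validity in $\M$ is concerned, by one inequality.
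Let us set
\[
  \varphi(x) := ((x \vee y_{1}) \wedge y_{2}) \vee y_{3}\,, \qquad
  \psi(x) := ((x \wedge z_{1}) \vee z_{2}) \wedge z_{3}\,.
\]

\begin{definition}
  Let $\alpha$ be the inequality $s \leq t$ and let $\beta$ be the
  inequality $u \leq v$. Rename their variables so that they have none in
  common and none among the $y_{i}$ and $z_{i}$. Then $\alpha * \beta$ is
  the inequality
  \begin{equation}
    \label{eq:link}
    \tag{Link}
    \varphi(s) \wedge \psi(u) \;\leq\; \varphi(t) \vee \psi(v)\,.
  \end{equation}
\end{definition}

\begin{theorem}
  \label{thm:link}
  A lattice that satisfies $\alpha$ or $\beta$ satisfies
  $\alpha * \beta$. If both $\alpha$ and $\beta$ fail in $\M$, then
  $\alpha * \beta$ fails in $\M$.
\end{theorem}

The proof relies on the next Lemma, which carries a failure to the top of
a modular lattice.

\begin{lemma}
  \label{lemma:top}
  Let $L$ be a modular lattice and let $a,b \in L$ with $b \not\leq a$.
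  Then $L$ is a sublattice of a modular lattice $E$ that has a greatest
  element $e'$, a coatom $e$, and elements $p,q$ such that
  \[
    ((a \vee q) \wedge p) \vee e = e\,, \qquad
    ((b \vee q) \wedge p) \vee e = e'\,.
  \]
\end{lemma}

\begin{proof}
  The lattice of ideals of $L$ is modular and contains a copy of $L$, so
  we may replace $L$ by it. Then $L$ has a greatest element $e$ and, by
  Zorn's Lemma, an element $m$ that is maximal subject to $a \leq m$ and
  $b \not\leq m$. Put $w := m \vee b$. Every $x > m$ is above $b$, whence
  \begin{equation}
    \label{eq:filter}
    [m,e] = \{m\} \cup [w,e]\,.
  \end{equation}

  We glue twice. Let $P$ be the product of $[w,e]$ with the two-element
  chain. We identify $x \in [w,e]$ with $(x,0)$ and write $x'$ for
  $(x,1)$. Let $\Delta$ be a diamond with least element $m$, atoms
  $w,p,q$ and greatest element $w'$, where $p$ and $q$ are new. The set
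  $\{w,w'\}$ is a filter of $\Delta$ and an ideal of $P$, so
  $G := \Delta \cup P$ is a modular lattice.

  Since $w' \not\leq e$, neither $p$ nor $q$ is below $e$ in $G$. The
  ideal of $G$ generated by $e$ is therefore $\{m\} \cup [w,e]$. By
  \eqref{eq:filter} this is the filter $[m,e]$ of $L$, with the same
  order. Gluing along it, we obtain a modular lattice $E := L \cup G$.
  Its greatest element is $e'$, and $e'$ covers $e$.

  In $E$ we have $a \leq m \leq q$, so
  \[
    a \vee q = q\,, \qquad b \vee q = b \vee m \vee q = w \vee q = w'\,.
  \]
  The meets of these two elements with $p$ are $m$ and $p$, respectively.
  Finally, $m \vee e = e$ and
  $p \vee e = p \vee w \vee e = w' \vee e = e'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:link}]
  The terms $\varphi$ and $\psi$ are order-preserving. Thus $s \leq t$
  implies $\varphi(s) \leq \varphi(t)$, and $u \leq v$ implies
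  $\psi(u) \leq \psi(v)$. Each of these conclusions implies
  \eqref{eq:link}.

  For the second statement, choose a modular lattice and a valuation in
  it with $s \not\leq t$. Apply Lemma~\ref{lemma:top} with $b$ and $a$
  the values of $s$ and $t$, and extend the valuation by $y_{1} := q$,
  $y_{2} := p$, $y_{3} := e$. In the lattice $E$ we have then
  \[
    \varphi(t) = e\,, \qquad \varphi(s) = e'\,.
  \]
  Choose next a modular lattice and a valuation in it with
  $u \not\leq v$. As $\M$ is self-dual, the dual of
  Lemma~\ref{lemma:top} gives a modular extension $F$, with a least
  element $f'$ and an atom $f$, and values of the $z_{i}$ such that
  \[
    \psi(v) = f'\,, \qquad \psi(u) = f\,.
  \]
  Glue $E$ and $F$ by identifying the filter $\{e,e'\}$ of $E$ with the
  ideal $\{f',f\}$ of $F$. The result is a modular lattice having $E$ and
  $F$ as sublattices. The two valuations concern disjoint sets of
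  variables, so they combine into one. Under it the left-hand side of
  \eqref{eq:link} is $e'$ and the right-hand side is $e$. Hence
  $\alpha * \beta$ fails.
\end{proof}

\begin{corollary}
  \label{cor:ji}
  The variety $\M$ is join-irreducible.
\end{corollary}

\begin{proof}
  Given proper subvarieties $\V$ and $\W$ of $\M$, choose $\alpha$
  holding in $\V$ and $\beta$ holding in $\W$, both failing in $\M$. Then
  $\alpha * \beta$ holds in $\V \vee \W$ and fails in $\M$.
\end{proof}

\section{Absence of dual covers}
\label{sec:covers}

We can now state our main result.

\begin{theorem}
  \label{thm:main}
  The variety $\M$ of modular lattices has no dual cover. More precisely,
  for every proper subvariety $\V$ of $\M$ there are finitely based
  varieties $\W_{n}$ such that
  \[
    \V \subsetneq \W_{0} \subsetneq \W_{1} \subsetneq \cdots
    \subsetneq \M
    \qquad\text{and}\qquad \bigvee_{n} \W_{n} = \M\,.
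  \]
\end{theorem}

We deduce it from a more general statement, according to which a proper
subvariety of $\M$ can be enlarged so as to violate any effectively given
list of inequalities failing in $\M$.

\begin{theorem}
  \label{thm:avoid}
  Let $\V$ be a proper subvariety of $\M$ and let $\Gamma$ be a
  recursively enumerable set of inequalities, each failing in $\M$. Then
  there is a finitely based variety $\W$, with
  $\V \subseteq \W \subsetneq \M$, in which every member of $\Gamma$
  fails.
\end{theorem}

\begin{proof}
  Fix an inequality $\alpha$ that holds in $\V$ and fails in $\M$. For an
  inequality $\beta$, let $\W_{\beta}$ be the variety of modular lattices
  satisfying $\alpha * \beta$. By Theorem~\ref{thm:link},
  $\V \subseteq \W_{\beta}$ and
  \begin{equation}
    \label{eq:proper}
    \W_{\beta} \neq \M \quad\text{if and only if}\quad
    \beta \text{ fails in } \M\,.
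  \end{equation}
  Consider the two sets
  \begin{align*}
    X &:= \{\, \beta \mid
      \text{some member of $\Gamma$ holds in $\W_{\beta}$} \,\}\,, \\
    Y &:= \{\, \beta \mid \text{$\beta$ fails in $\M$} \,\}\,.
  \end{align*}
  No member of $\Gamma$ holds in $\M$, so $X \subseteq Y$ by
  \eqref{eq:proper}.

  By the completeness of equational logic, $\beta \in X$ exactly when
  some member of $\Gamma$ is derivable from the axioms of modular
  lattices together with $\alpha * \beta$. Since $\alpha * \beta$ can be
  computed from $\beta$, the set $X$ is recursively enumerable. The set
  $Y$ is not: its complement is recursively enumerable and, by
  Theorem~\ref{thm:freese}, not recursive. So there is some
  $\beta \in Y \setminus X$, and $\W := \W_{\beta}$ has the required
  properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $\gamma_{0},\gamma_{1},\ldots$ be a list, not assumed to be
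  effective, of the inequalities that fail in $\M$. Put $\W_{-1} := \V$.
  Given the proper subvariety $\W_{n-1}$, choose an inequality
  $\alpha_{n}$ that holds in it and fails in $\M$. Let $\W_{n}$ be
  obtained by applying Theorem~\ref{thm:avoid} to $\W_{n-1}$ and the
  finite set $\{\alpha_{n},\gamma_{n}\}$. As $\alpha_{n}$ fails in
  $\W_{n}$, we have $\W_{n-1} \subsetneq \W_{n} \subsetneq \M$. As every
  $\gamma_{n}$ fails in the join of the chain, this join is $\M$.
\end{proof}

\section{Join-irreducibility and subdirect irreducibility}
\label{sec:si}

By Theorem~\ref{thm:jonsson}, a variety generated by one subdirectly
irreducible lattice is join-irreducible. We show first that the converse
holds in the presence of modularity, and then that it fails in general.

\begin{theorem}
  \label{thm:modularsi}
  Every join-irreducible variety of modular lattices is generated by a
  single countable subdirectly irreducible lattice. In particular, so is
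  $\M$.
\end{theorem}

Modularity enters through the following form of a well-known property of
weak projectivities.

\begin{lemma}
  \label{lemma:inside}
  Let $L$ be a subdirectly irreducible modular lattice, and let $a < b$
  and $c < d$ in $L$. Then $a \leq \tau(c) < \tau(d) \leq b$ for some
  translation $\tau$.
\end{lemma}

\begin{proof}
  We claim that if a congruence is trivial on an interval $[g,h]$, then
  it is trivial on $[\sigma(g),\sigma(h)]$ for every translation
  $\sigma$. By induction and duality, it is enough to consider
  $\sigma(x) = x \vee z$. The map $x \mapsto x \wedge h$ sends
  $[g \vee z,h \vee z]$ into $[g,h]$ and preserves congruences. It is
  injective there, since $(x \wedge h) \vee z = x \wedge (h \vee z) = x$
  by modularity. This proves the claim.

  Let $\theta := \con(c,d)$ and choose a pair $g < h$ in the monolith.
  This pair belongs to $\con(a,b)$ and to $\theta$.
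  Lemma~\ref{lemma:dilworth} gives a translation $\sigma$ with
  $g \leq \sigma(a) < \sigma(b) \leq h$, so $\theta$ is not trivial on
  $[\sigma(a),\sigma(b)]$. By the claim, $\theta$ contains a pair
  $(g',h')$ with $a \leq g' < h' \leq b$. Now apply
  Lemma~\ref{lemma:dilworth} to $(g',h') \in \con(c,d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modularsi}]
  Let $\V \subseteq \M$ be join-irreducible, and list the inequalities
  failing in $\V$ as $u_{n} \leq v_{n}$, $n \geq 0$. Replacing $v_{n}$ by
  $u_{n} \wedge v_{n}$, we can assume that $v_{n} \leq u_{n}$ holds in all
  lattices. We define terms $s_{n},t_{n}$ such that
  \begin{enumerate}
  \item[(i)] $s_{n} \leq t_{n}$ fails in $\V$;
  \item[(ii)] $t_{0} \leq \cdots \leq t_{n} \leq s_{n} \leq \cdots \leq
    s_{0}$ holds in all lattices;
  \item[(iii)] every valuation with $u_{n} = v_{n}$ has $s_{n} = t_{n}$.
  \end{enumerate}
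  Put $s_{0} := u_{0}$ and $t_{0} := v_{0}$. Given $s_{n}$ and $t_{n}$,
  rename the variables of $u_{n+1} \leq v_{n+1}$ so that they are new.
  Each of $s_{n} \leq t_{n}$ and $u_{n+1} \leq v_{n+1}$ defines a proper
  subvariety of $\V$. Since $\V$ is not the join of these two, some
  subdirectly irreducible $L \in \V$ belongs to neither. Choose a
  valuation in $L$ with $t_{n} < s_{n}$ and $v_{n+1} < u_{n+1}$. By
  Lemma~\ref{lemma:inside}, under this valuation
  \[
    t_{n} \leq \tau(v_{n+1}) < \tau(u_{n+1}) \leq s_{n}
  \]
  for some translation $\tau$. Replace the parameters of $\tau$ by new
  variables and set
  \[
    s_{n+1} := (\tau(u_{n+1}) \vee t_{n}) \wedge s_{n}\,, \qquad
    t_{n+1} := (\tau(v_{n+1}) \vee t_{n}) \wedge s_{n}\,.
  \]
  The lattice $L$ witnesses (i), while (ii) and (iii) follow from the
  shape of the terms.

  Take two further variables $g$ and $h$. By (i) and (ii), any finitely
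  many of the conditions $t_{n} \leq g < h \leq s_{n}$ can be satisfied
  together in a member of $\V$. By compactness, all of them are satisfied
  by one valuation in a countable lattice $K \in \V$. Let $\theta$ be
  maximal among the congruences of $K$ that do not identify the values of
  $g$ and $h$. Then $K/\theta$ is subdirectly irreducible, and the induced
  valuation has $t_{n} < s_{n}$ for all $n$. By (iii), every inequality
  that fails in $\V$ fails in $K/\theta$. Thus $\var(K/\theta) = \V$. The
  last assertion follows from Corollary~\ref{cor:ji}.
\end{proof}

\begin{theorem}
  \label{thm:nosi}
  There is a locally finite join-irreducible variety of lattices that is
  not generated by any single subdirectly irreducible lattice.
\end{theorem}

We describe a generator of this variety and then prove the Theorem through
three Lemmas. Let $B$ be the nine-element lattice whose covering pairs are
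\[
  0 \prec a \prec b \prec d \prec 1\,, \quad 0 \prec c \prec d\,, \quad
  a \prec p \prec r\,, \quad a \prec q \prec r\,, \quad
  b \prec r \prec 1\,.
\]
It is built as in the proof of Lemma~\ref{lemma:top}: the diamond
$\{a,b,p,q,r\}$ is glued to the square $\{b,d,r,1\}$, and the pentagon
$\{0,a,b,c,d\}$ is glued to the result along $\{a,b,d\}$.

For $i \geq 1$, let $B_{i}$ be a copy of $B$, with elements
$0_{i},a_{i},\ldots,1_{i}$. Let $B_{0}$ be a copy of $M_{17}$, with bounds
$0_{0},1_{0}$ and a chosen coatom $d_{0}$. Put $Z_{0} := B_{0}$, and let
$Z_{i+1}$ be obtained by gluing $Z_{i}$ and $B_{i+1}$, with the
identifications
\[
  d_{i} = 0_{i+1}\,, \qquad 1_{i} = c_{i+1}\,.
\]
Let $Z := \bigcup_{i} Z_{i}$. We call the $B_{i}$ the \emph{blocks} of
$Z$. For $i \leq j$, the union $B_{i} \cup \cdots \cup B_{j}$ is the
interval $[0_{i},1_{j}]$. Since $1_{i} = c_{i+1} \leq d_{i+1} = 0_{i+2}$,
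we have
\begin{equation}
  \label{eq:far}
  x \leq y \qquad
  \text{whenever $x \in B_{i}$, $y \in B_{j}$ and $j \geq i+2$.}
\end{equation}
Hence every antichain of the filter $\up 0_{1}$ lies in some
$B_{i} \cup B_{i+1}$ with $i \geq 1$, so it has at most $16$ elements.

\begin{lemma}
  \label{lemma:fsi}
  The lattice $Z$ is finitely subdirectly irreducible.
\end{lemma}

\begin{proof}
  We check first that every non-zero congruence of $B$ collapses $(d,1)$.
  If it collapses a covering pair of the diamond, then it collapses
  $(b,r)$ and, joining with $d$, also $(d,1)$. If it collapses a covering
  pair of the pentagon, then it collapses $(a,b)$, which lies in the
  diamond. If it collapses $(r,1)$, then, meeting with $d$, it collapses
  $(b,d)$, which lies in the pentagon. The only other covering pair is
  $(d,1)$ itself. Also, $B_{0}$ being simple, each of its non-zero
  congruences collapses $(d_{0},1_{0})$.

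  The intervals of $Z$ are finite, so a non-zero congruence of $Z$
  collapses a covering pair, and this pair lies in some block $B_{i}$.
  The congruence then collapses $(d_{i},1_{i})$, which is also a covering
  pair of $B_{i+1}$. By induction it collapses $(d_{j},1_{j})$ for all
  $j \geq i$. Thus any two non-zero congruences have a non-zero
  intersection.
\end{proof}

\begin{lemma}
  \label{lemma:kappa}
  For each $k \geq 1$, the lattice $Z$ has a congruence $\kappa_{k}$ with
  finitely many classes that is trivial on $Z_{k-1}$.
\end{lemma}

\begin{proof}
  Put $X := [a_{k},r_{k}]$ and $Y := \up d_{k}$. Then $Z$ is the disjoint
  union of $Z_{k-1}$, $X$ and $Y$, and $X \cup Y = \up a_{k}$. Let the
  classes of $\kappa_{k}$ be $X$, $Y$ and the singletons of $Z_{k-1}$.
  Fix $z \in Z$. We verify that, for $x \in X \cup Y$, the classes of
  $x \vee z$ and $x \wedge z$ depend only on the class of $x$.

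  The join $x \vee z$ lies in $X$ if $x \in X$ and $z \leq r_{k}$, and in
  $Y$ otherwise. If $z \in X \cup Y$, then $x \wedge z$ lies in $Y$ when
  both $x$ and $z$ do, and in $X$ otherwise. If $z \in Z_{k-1}$, then
  $z \leq c_{k}$, so $x \wedge z = (x \wedge c_{k}) \wedge z$. Here
  $x \wedge c_{k}$ equals $0_{k}$ for all $x \in X$, and $c_{k}$ for all
  $x \in Y$.
\end{proof}

\begin{lemma}
  \label{lemma:small}
  A subdirectly irreducible lattice $K \in \var(Z)$ is finite or has no
  antichain with $17$ elements.
\end{lemma}

\begin{proof}
  By Theorem~\ref{thm:jonsson}, we can write $K = S/\theta$ with $S$ a
  sublattice of an ultrapower $Z^{*}$ of $Z$. Regard $Z$ as a sublattice
  of $Z^{*}$ and put $T := Z^{*} \setminus Z$. For $z \in Z$, only
  finitely many elements of $Z$ are not above $z$, by \eqref{eq:far}. By
  \L o\'s's Theorem, these are the only elements of $Z^{*}$ not above
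  $z$. So every element of $T$ is above every element of $Z$. In
  particular $T$ lies above $0_{1}$ and, again by \L o\'s's Theorem, it
  has no antichain with $17$ elements.

  Choose $x < y$ in $S$ whose images in $K$ generate the monolith. We
  observe that
  \begin{equation}
    \label{eq:trivial}
    \text{if a congruence $\kappa$ of $S$ is trivial on
      $S \cap [x,y]$, then $\kappa \subseteq \theta$.}
  \end{equation}
  Indeed, otherwise $(x,y) \in \kappa \vee \theta$, so $x$ and $y$ are
  joined by a finite sequence whose consecutive terms are related by
  $\kappa$ or by $\theta$. The map $w \mapsto (w \vee x) \wedge y$ moves
  this sequence into $[x,y]$, where the $\kappa$-steps become equalities.
  Then $(x,y) \in \theta$, a contradiction. We distinguish three cases.

  Suppose first that $y \in Z$, say $y \in Z_{k-1}$. The ultrapower of
  $\kappa_{k}$ has finitely many classes and is trivial on $[x,y]$. By
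  \eqref{eq:trivial}, its restriction to $S$ is contained in $\theta$.
  Hence $K$ is finite.

  Suppose next that $x \in T$. The equivalence on $S$ that identifies all
  the elements of $S \cap Z$, and nothing else, is a congruence, and it is
  trivial on $S \cap [x,y]$. By \eqref{eq:trivial}, every element of
  $S \cap Z$ is mapped to a least element of $K$. An antichain of $K$
  with $17$ elements would therefore lift to an antichain of $S \cap T$,
  which is impossible.

  Suppose finally that $x \in Z$ and $y \in T$. Let $\pi$ be the
  congruence of $S$ whose two classes are $S \cap Z$ and $S \cap T$. If
  $\theta \subseteq \pi$, then $\pi/\theta$ does not contain the
  monolith, so $\theta = \pi$ and $K$ has two elements. Otherwise
  $\theta$ relates some $x' \in S \cap Z$ to some $y' \in S \cap T$. It
  then relates $x \vee x'$ to $y \wedge y'$, since both lie in $[x',y']$.
  As
  \[
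    x \leq x \vee x' \leq y \wedge y' \leq y\,,
  \]
  one of the pairs $(x,x \vee x')$ and $(y \wedge y',y)$ is not in
  $\theta$, and its image generates the monolith. We have
  $x \vee x' \in Z$, and $y \wedge y' \in T$ because it is an upper bound
  of $Z$. So one of the first two cases applies to this pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nosi}]
  The variety $\var(Z)$ is join-irreducible by Lemma~\ref{lemma:fsi} and
  Theorem~\ref{thm:jonsson}. Two consecutive blocks form an interval, so
  by \eqref{eq:far} every union of blocks is a sublattice of $Z$. Hence
  $n$ elements of $Z$ generate at most $19n$ elements, and this uniform
  bound makes $\var(Z)$ locally finite.

  Let $K \in \var(Z)$ be subdirectly irreducible. If $K$ is finite, then
  every member of $\HSPu(K)$ is finite, so $Z \notin \var(K)$ by
  Lemma~\ref{lemma:fsi} and Theorem~\ref{thm:jonsson}. If $K$ is
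  infinite, then by Lemma~\ref{lemma:small} it has no antichain with $17$
  elements, and neither has any member of $\HSPu(K)$. So the simple
  sublattice $B_{0}$ of $Z$ does not belong to $\var(K)$. In both cases
  $\var(K) \neq \var(Z)$.
\end{proof}

\section{Varieties without independent bases}
\label{sec:bases}

An equational basis $\Sigma$ of a variety is \emph{independent} if no
$\sigma \in \Sigma$ follows from $\Sigma \setminus \{\sigma\}$. The
argument below is the same whether or not the lattice axioms are taken for
granted in this definition.

\begin{theorem}
  \label{thm:indep}
  There are $2^{\aleph_{0}}$ varieties with no independent equational
  basis, each generated by modular lattices of length at most three.
\end{theorem}

We begin by passing from lattices to division rings. By a \emph{plane} we
mean the lattice of subspaces of a non-degenerate projective plane, that
is, a complemented modular lattice of length three with four atoms no
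three of which lie below a coatom. Planes are simple lattices. For a
division ring $D$, the subspaces of the left vector space $D^{3}$ form a
plane $\Sub(D^{3})$. We use the classical coordinatization theorem, see
\cite{Gra11}: the planes of this form are, up to isomorphism, those that
satisfy Desargues' law; the ring $D$ is recovered up to isomorphism from
any quadrangle, by fixed first-order formulas; and every subplane of
$\Sub(D^{3})$ is isomorphic to $\Sub(C^{3})$ for a division subring $C$ of
$D$. Conversely, $\Sub(C^{3})$ embeds in $\Sub(D^{3})$ for each such $C$.

Given a class $\F$ of division rings, let $\K(\F)$ consist of the modular
lattices of length at most three that are not planes, together with the
lattices isomorphic to $\Sub(D^{3})$ for some $D \in \F$.

\begin{lemma}
  \label{lemma:planes}
  Suppose that $\F$ is defined, among division rings, by finitely many
  universal sentences. Then $\var(\K(\F))$ is finitely based and its
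  subdirectly irreducible members lie in $\K(\F)$. In particular, it
  contains $\Sub(D^{3})$ if and only if $D \in \F$.
\end{lemma}

\begin{proof}
  By coordinatization, $\K(\F)$ is defined by one first-order sentence,
  so it is closed under ultraproducts. It is closed under homomorphic
  images, since a proper quotient of one of its members has length at
  most two. If a plane is a sublattice of $L \in \K(\F)$, then it has the
  same bounds as $L$ and its atoms are atoms of $L$. So $L$ is
  complemented and contains a quadrangle; that is, $L$ is a plane and the
  sublattice is a subplane. As $\F$ is closed under division subrings,
  $\K(\F)$ is closed under sublattices.

  By Theorem~\ref{thm:jonsson}, the finitely subdirectly irreducible
  members of $\var(\K(\F))$ lie in $\K(\F)$. A modular lattice of finite
  length has a Boolean congruence lattice, so these members are exactly
  the simple lattices in $\K(\F)$. In view of
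  Theorem~\ref{thm:finitebasis}, it remains to see that simplicity is a
  first-order property of modular lattices of length at most three.

  In length at most two, the simple lattices are the two-element chain
  and the $M_{\kappa}$ with $\kappa \geq 3$. Let $L$ have length three.
  If $L$ is complemented, then it is simple exactly when it is a plane.
  If it is not complemented, then the join $u$ of its atoms is not $1$
  and the meet $v$ of its coatoms is not $0$. When there is only one atom
  or only one coatom, $L$ is not simple. Otherwise $u$ is a coatom, $v$ is
  an atom, and $L$ is obtained by gluing $[0,u]$ and $[v,1]$ along
  $\{v,u\}$. This lattice is simple exactly when it has at least three
  atoms and at least three coatoms. All these conditions are first-order.
\end{proof}

Consider now the following condition on a division ring:
\begin{equation}
  \label{eq:sq}
  \tag{Sq}
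  1 + y^{2} + z^{2} \neq 0 \qquad \text{for all $y,z$.}
\end{equation}
It fails in every finite prime field, so it forces characteristic zero. If
$D$ has characteristic zero, let us call $\mu \in \Q$ a \emph{commutation
factor} of $D$ when $ab = \mu\, ba$ for some non-zero $a,b \in D$.

\begin{lemma}
  \label{lemma:hilbert}
  For each integer $\lambda \geq 2$ there is a division ring
  $H_{\lambda}$ that satisfies \eqref{eq:sq} and whose commutation factors
  are the numbers $\lambda^{i}$, $i \in \mathbb{Z}$. If $a$ and $b$ are
  non-zero elements of a division ring of characteristic zero and
  $ab = \lambda\, ba$, then the division subring that they generate embeds
  in $H_{\lambda}$.
\end{lemma}

\begin{proof}
  We use Hilbert's twisted Laurent series, see \cite{Coh95}. Let $\sigma$
  be the automorphism of the field $\Q((y))$ that substitutes $\lambda y$
  for $y$. Let $H_{\lambda}$ be the division ring of the series
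  $\sum_{i \geq i_{0}} f_{i}x^{i}$, with $f_{i} \in \Q((y))$ and
  $xf = \sigma(f)x$. The \emph{leading term} of a non-zero series is its
  non-zero monomial $ry^{j}x^{i}$, $r \in \Q$, with $(i,j)$
  lexicographically least. Monomials multiply by the rule
  \[
    (r y^{j} x^{i})(r' y^{j'} x^{i'})
    = rr'\lambda^{ij'}\, y^{j+j'} x^{i+i'}\,,
  \]
  and the leading term of a product is the product of the leading terms.
  It follows that the commutation factors of $H_{\lambda}$ are exactly the
  integer powers of $\lambda$. It also follows that a non-zero square has
  a positive leading coefficient. A sum of series with positive leading
  coefficients is non-zero, so \eqref{eq:sq} holds.

  Let $a$ and $b$ be as in the statement. Conjugations by $a$ and by $b$
  are $\Q$-linear maps, and $b^{j}a^{i}$ is a common eigenvector, with
  eigenvalues $\lambda^{j}$ and $\lambda^{-i}$. These pairs of eigenvalues
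  are distinct, so the monomials $b^{j}a^{i}$ are linearly independent
  over $\Q$. The $\Q$-algebra generated by $a$ and $b$ is therefore
  isomorphic to the skew polynomial ring
  $\Q[y][x;\sigma] \subseteq H_{\lambda}$. This ring is a Noetherian
  domain, hence an Ore domain, so any division ring that it generates is
  isomorphic to its ring of fractions \cite{Coh95}. This gives the
  embedding.
\end{proof}

Fix a non-empty set $P$ of primes and let
$R := \{\, p^{k} \mid p \in P,\ k \geq 1 \,\}$. For $n \geq 1$, let
$\F_{n}$ be the class of division rings that satisfy \eqref{eq:sq} and
have no commutation factor $\mu \in R$ with $\mu \leq n$.
Lemma~\ref{lemma:planes} applies to each $\F_{n}$. Put
\[
  \V_{n} := \var(\K(\F_{n}))\,, \qquad
  \V^{P} := \bigcap_{n \geq 1} \V_{n}\,.
\]
The $\V_{n}$ form a descending chain of finitely based varieties. If
$\lambda \in R$ and $\lambda > n$, then
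$H_{\lambda} \in \F_{n} \setminus \F_{\lambda}$. Hence no $\V_{n}$ equals
$\V^{P}$ and, by compactness, $\V^{P}$ is not finitely based. The next
Lemma implies that $\V^{P}$ has no cover inside $\V_{1}$.

\begin{lemma}
  \label{lemma:nocover}
  If $\W$ is a variety with $\V^{P} \subsetneq \W \subseteq \V_{1}$, then
  $\W \cap \V_{n} \neq \V^{P}$ for every $n$.
\end{lemma}

\begin{proof}
  Some subdirectly irreducible member of $\W$ lies outside some $\V_{k}$.
  By Lemma~\ref{lemma:planes}, it is isomorphic to $\Sub(D^{3})$ with
  $D \in \F_{1} \setminus \F_{k}$. So $ab = \mu\, ba$ for some $\mu \in R$
  and non-zero $a,b \in D$. Choose $m \geq 1$ with
  $\lambda := \mu^{m} > n$; then $\lambda \in R$ and
  $a^{m}b = \lambda\, b a^{m}$. Let $C$ be the division subring generated
  by $a^{m}$ and $b$. By Lemma~\ref{lemma:hilbert} it embeds in
  $H_{\lambda}$, so $C \in \F_{n}$, while clearly $C \notin \F_{\lambda}$.
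  Thus $\Sub(C^{3})$ belongs to $\W \cap \V_{n}$ but not to
  $\V_{\lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
  Let $\Sigma$ be any basis of $\V^{P}$. Since $\V_{1}$ is finitely based,
  there is a finite $\Sigma_{0} \subseteq \Sigma$ all of whose models lie
  in $\V_{1}$. Since $\V^{P}$ is not finitely based, there is some
  $\sigma \in \Sigma \setminus \Sigma_{0}$. Let $\W$ be the variety
  defined by $\Sigma \setminus \{\sigma\}$, so that
  $\V^{P} \subseteq \W \subseteq \V_{1}$. By compactness, $\sigma$ holds
  in some $\V_{n}$, whence $\W \cap \V_{n} = \V^{P}$.
  Lemma~\ref{lemma:nocover} yields $\W = \V^{P}$. So $\sigma$ follows from
  the other identities, and $\Sigma$ is not independent.

  The subdirectly irreducible members of $\V^{P}$ lie in $\K(\F_{1})$, so
  they are modular of length at most three. For a prime $p$, the plane
  $\Sub(H_{p}^{3})$ belongs to $\V^{P}$ if and only if $p \notin P$.
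  Distinct sets $P$ therefore give distinct varieties.
\end{proof}

\section{Conclusions and open questions}
\label{sec:conclusions}

\subsubsection*{Comparison with earlier methods.}
Combining two identities by means of translations, as in \eqref{eq:link}
and in the proof of Theorem~\ref{thm:modularsi}, is a technique of Baker
\cite{Bak74}. It detects when two identities fail in a common subdirectly
irreducible lattice. What Lemma~\ref{lemma:top} adds is that any two
failures in modular lattices can be linked inside a modular lattice, and
by translations of length three. The enumeration argument of
Theorem~\ref{thm:avoid} follows the pattern of Kuznetsov's proof
\cite{Kuz58} that finitely presented simple algebras have a solvable word
problem. It takes the place of generation by finite members in
J\'onsson's argument.

Theorem~\ref{thm:modularsi} is an analogue, for modular lattices, of
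Wro\'nski's characterization \cite{Wro76} of the Halld\'en complete
intermediate logics. Nation's counterexample to the finite height
conjecture \cite{Nat96} shows that a completely join-irreducible variety
need not be generated by a finite lattice. That variety is generated by an
infinite subdirectly irreducible lattice, so it does not bear on
Theorem~\ref{thm:nosi}. The use of projective planes to construct lattice
varieties goes back to Baker \cite{Bak69}, and the passage from missing
covers to missing independent bases is standard, see Gorbunov
\cite{Gor77}. Our contribution in Section~\ref{sec:bases} is the choice of
the division rings. Condition \eqref{eq:sq} excludes all positive
characteristics with one sentence, and the commutation factors then
provide the descending chains.

\subsubsection*{Some remaining problems.}
The proof of Theorem~\ref{thm:main} does not exhibit the inequality
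$\beta$, since it uses only the statement of Theorem~\ref{thm:freese}. A
closer look at Freese's encoding of group presentations, recently taken up
again by Herrmann \cite{Her24}, might give explicit inequalities. It might
also decide whether every interval $[\V,\M]$ with $\V \subsetneq \M$ has
the cardinality of the continuum. We have not treated the variety of
Arguesian lattices, for which the method would need analogues of both
Theorem~\ref{thm:link} and Theorem~\ref{thm:freese}. Finally,
Lemma~\ref{lemma:nocover} excludes covers only inside $\V_{1}$. We do not
know whether some proper subvariety of $\M$ has no cover inside $\M$.

\end{document}
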